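# The high activation energy limit of pulsating fronts: uniqueness and rate of convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the pulsating fronts of the equation
$$u_t=\nabla\cdot(A(z)\nabla u)+q(z)\cdot\nabla u+h(z)\,g(1-u),\qquad t\in\mathbb R,\ z\in\Omega,$$
in a periodic domain, when the reaction rate $g$ tends to a Dirac mass at $0$. We prove that the limiting free boundary problem has exactly one monotone pulsating front in each direction, up to a shift, and we give a max-min formula for its speed. The whole family of fronts converges to it, whatever the shape of $g$, at an explicit rate. For first order kinetics of width $\varepsilon$ in the whole space, the error on the speed is $O(\varepsilon|\log\varepsilon|)$, which is optimal up to the logarithm. Finally, we show that the minimal speeds for the Arrhenius law have the same limit. No regularity of the free boundary is assumed or used.

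## 1. Introduction and main results

### 1.1. The periodic setting and the singular limit

The aim of this paper is to identify the limit of a premixed flame in a periodic medium as the activation energy tends to infinity. The temperature $u$ solves
$$
\begin{cases}
u_t=\nabla\cdot(A\nabla u)+q\cdot\nabla u+h(z)\,g(1-u)&\text{in }\mathbb R\times\Omega,\\
\nu\cdot A\nabla u=0&\text{on }\mathbb R\times\partial\Omega,
\end{cases}\tag{1.1}
$$
where $\nu$ is the outward unit normal. We call $\mathbb R\times\partial\Omega$ the *wall*, and the second line the *Neumann condition*.

Write $z=(x,y)\in\mathbb R^d\times\mathbb R^{N-d}$ with $1\le d\le N$. The word "periodic" refers to the lattice $L_1\mathbb Z\times\dots\times L_d\mathbb Z$ acting on $x$. The set $\Omega\subset\mathbb R^N$ is open, connected, smooth, periodic and bounded in $y$. Its cell is $\mathcal C=\{z\in\Omega:\ 0<x_i<L_i,\ 1\le i\le d\}$. The whole space, cylinders, slabs and perforated domains are all allowed.

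The coefficients are periodic and belong to $C^\infty(\overline\Omega)$. The matrix $A$ is symmetric and positive definite, $h$ is positive, and
$$\nabla\cdot q=0,\qquad q\cdot\nu=0\ \text{ on }\partial\Omega,\qquad \int_{\mathcal C}q_i=0\quad(1\le i\le d).\tag{1.2}$$
Let $e$ be a unit vector of $\mathbb R^d$, identified with $(e,0)\in\mathbb R^N$.

**Definition 1.1 (Profiles and fronts).** A *profile* is a continuous function $\phi(s,z)$ on $\mathbb R\times\overline\Omega$ which is periodic in $x$. For $c>0$, we put $\phi^c(t,z)=\phi(ct-x\cdot e,z)$. The pair $(c,\phi)$ is a *pulsating front* if $0\le\phi\le1$, $\phi(-\infty,\cdot)=0$, $\phi(+\infty,\cdot)=1$, and $\phi^c$ solves (1.1). Limits in $s$ are always uniform in $z$.

We use the notation
$$\mathcal Pw=w_t-\nabla\cdot(A\nabla w)-q\cdot\nabla w,\qquad Q[w]=\frac{A\nabla w\cdot\nabla w}{2h},$$
$$D=\nabla_z-e\,\partial_s,\qquad \mathcal L\phi=D\cdot(AD\phi)+q\cdot D\phi .$$
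Two known results are needed. We state them for nonlinearities of the above form.

**Theorem 1.2 (Berestycki, Hamel [4]).** *Let $g\in C^\infty([0,1])$ be nonnegative and nondecreasing near $0$, with $\{g>0\}=(0,\ell)$. If $\ell<1$, there is a pulsating front $(c(g),\phi_g)$. Its speed is unique, its profile is unique up to a shift in $s$, and $\partial_s\phi_g>0$. If $\ell=1$, there is $c(g)>0$ such that fronts with $\phi_s>0$ exist exactly for $c\ge c(g)$.*

**Theorem 1.3 (El Smaily [10]).** *In both cases,*
$$c(g)=\min_\phi\ \sup_{\mathbb R\times\overline\Omega}\frac{\mathcal L\phi+h\,g(1-\phi)}{\phi_s}.\tag{1.3}$$
*The minimum is over the profiles which are $C^{1,\mu}$ for all $\mu<1$, have limits $0$ and $1$ at $\mp\infty$, and are such that $\mathcal L\phi$ is continuous, $\phi_s>0$, and $\nu\cdot AD\phi=0$ on the wall. This class contains the increasing profiles of Theorem 1.2.*

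The usual model of a large activation energy is
$$g_\varepsilon(r)=\varepsilon^{-1}\beta(r/\varepsilon),\qquad \{\beta>0\}=(0,1),\qquad\int_0^1\beta=1,\tag{1.4}$$
where $\beta\in C^\infty([0,\infty))$ is nonnegative and nondecreasing near $0$. Formally, $v=1-u$ tends as $\varepsilon\to0$ to a solution of the free boundary problem
$$\mathcal Pv=0\ \text{ in }\{v>0\},\qquad Q[v]=1\ \text{ on }\partial\{v>0\},\tag{1.5}$$
with the Neumann condition. Boundaries and neighbourhoods are taken relative to $\mathbb R\times\overline\Omega$.

Berestycki, Nicolaenko, Scheurer [5] justified this limit for planar fronts. It was then studied by Berestycki, Caffarelli, Nirenberg [3] for fronts in cylinders, by Caffarelli, Vázquez [9] for the Cauchy problem, and by Caffarelli, Lee, Mellet [7, 8] for pulsating fronts. These multidimensional results rest on compactness, so they concern subsequences. For a fixed periodic medium, three questions remain:

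- Do the speeds and the profiles converge, and is the limit independent of $\beta$?
- Does (1.5) determine a unique pulsating front?
- How large is the error?

To our knowledge, these questions were open in the general periodic setting. They are not formalities: for the Cauchy problem, limit solutions need not be unique (Petrosyan, Yip [19]).

### 1.2. Main results

We first say what a front of (1.5) is.

**Definition 1.4 (Sharp fronts).** Let $c>0$. Let $\phi$ be a profile which is nondecreasing in $s$, tends to $0$ at $-\infty$, and equals $1$ for large $s$. Put $v=1-\phi^c$. The pair $(c,\phi)$ is a *sharp front* if:

(i) in $\{v>0\}$, the function $v$ is smooth and satisfies $\mathcal Pv=0$ and the Neumann condition;

(ii) $\displaystyle\lim_{\delta\to0}\ \sup_{\{0<v<\delta\}}Q[v]\le1$;

(iii) there is no point $P\in\partial\{v>0\}$ and no smooth function $w$ such that $w(P)=0$, $w\ge v$ in $\{v>0\}$ near $P$, and
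$$\mathcal Pw(P)>0,\qquad Q[w](P)<1,\qquad \nu\cdot A\nabla w(P)>0\ \text{ if $P$ is on the wall}.$$

Condition (iii) is the inequality $Q[v]\ge1$ in the viscosity sense, in the spirit of Kim [14].

**Theorem 1.5.** *For each direction $e$, there is a sharp front $(c_0,\phi_0)$. The speed $c_0$ is unique, and $\phi_0$ is unique up to a shift in $s$. Moreover,*
$$c_0=\max_{\phi\in E}\ \inf_{\{\phi<1\}}\frac{\mathcal L\phi}{\phi_s},\tag{1.6}$$
*and $\phi_0$ is a maximizer. Here $E$ is the set of profiles $0\le\phi\le1$, with limits $0$ and $1$ at $\mp\infty$, which are smooth in $\{\phi<1\}$, satisfy $\phi_s>0$ and the wall condition $\nu\cdot AD\phi=0$ in that set, and verify*
$$\lim_{\delta\to0}\ \sup_{\{1-\delta<\phi<1\}}\frac{AD\phi\cdot D\phi}{2h}\le1 .$$

Our convergence result does not require the scaling (1.4).

**Notation 1.6.** Let $\mathcal G$ be the set of functions $g$ as in Theorem 1.2 with $\ell\le1/4$ and mass $m=\int_0^1g\in[1/2,1]$. They are extended by $0$ outside $[0,1]$. With $G(r)=\int_0^rg$, the *thickness* of $g$ is
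$$\tau(g)=\ell+(1-m)+\inf_{0<a<\ell}\Big(G(a)+\int_a^\ell\frac{dr}{\sqrt{G(r)-G(a)}}\Big).$$
We put $\alpha=1$ if $\partial\Omega$ is empty, or convex for the Riemannian metric $hA^{-1}$. Otherwise, we put $\alpha=1/2$. We fix $z_0\in\Omega$ and normalize fronts by $\phi(0,z_0)=1/2$.

We shall check in Remark 3.1 that
$$\tau(g)\le1-m+4\ell^{2/3},\qquad\text{and}\qquad\tau(g_\varepsilon)=O(\varepsilon|\log\varepsilon|)\ \text{ if }\beta'(0)>0.\tag{1.7}$$

**Theorem 1.7.** *Let $0<\gamma<\alpha^2/2$. There is a constant $K$ such that, for every $e$ and every $g\in\mathcal G$ with thickness $\tau$,*
$$-K\tau^\alpha\le c(g)-c_0\le K\ell^\alpha,\tag{1.8}$$
*and, in $\mathbb R\times\overline\Omega$,*
$$\phi_0(s-K\tau^\gamma,z)-K\tau^\gamma\le\phi_g(s,z)\le\phi_0(s+K\tau^\gamma,z)+K\tau^\gamma.\tag{1.9}$$
*Furthermore, $\|\phi_g-\phi_0\|_\infty\le K\tau^{\gamma/2}$.*

Thus the fronts associated with (1.4) converge uniformly to a limit which does not depend on $\beta$. If $\alpha=1$ and $\beta'(0)>0$, then
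$$-K\varepsilon|\log\varepsilon|\le c(g_\varepsilon)-c_0\le K\varepsilon ,$$
with $K$ now depending on $\beta$. The upper bound has the optimal order, because for planar fronts the correction is a positive multiple of $\varepsilon$ to first order (see [11]). We do not know whether the logarithm is needed. We do not claim that the exponents $\alpha=1/2$ and $\gamma$ are optimal.

The last result deals with the Arrhenius law, which has no ignition temperature.

**Theorem 1.8.** *Let $g^*_\varepsilon(r)=\varepsilon^{-2}\,r\exp\big(-\frac r{\varepsilon(1-r)}\big)$. For small $\varepsilon$, the minimal speed satisfies $|c(g^*_\varepsilon)-c_0|\le K(\varepsilon|\log\varepsilon|)^\alpha$.*

Let us compare these statements with earlier ones. For the Cauchy problem, the limit is known to be unique under geometric assumptions on the data, or when a suitable classical solution exists [14, 15, 18]. Hamel, Monneau [13] proved uniqueness for conical flames in a homogeneous medium.

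The closest quantitative result is that of Fernández Bonder [11]. He obtains the rate $\varepsilon|\log\varepsilon|$ for a bounded starshaped pocket of fresh gas, with the heat operator, assuming that the limit is a classical solution which is regular up to its free boundary. Such regularity is not available here, since the flame may change topology. Abedin, Feldman, Stinson [1] show that limits are viscosity solutions in a relaxed sense, where the closure of $\{v>0\}$ is replaced by a possibly larger set. For fronts, our estimates remove this relaxation.

Our proof compares two thin flames directly. A gradient bound of the type of Modica [17] (see [2] for parabolic versions) shows that a truncated front is an approximate supersolution of (1.5), with an error that does not involve the curvature of its level sets. Composition with a truncated inner profile, a device found in Petrosyan [18] and discussed quantitatively in [11], turns it into a supersolution for any other thin reaction. We conclude by a perturbation in the manner of Fife, McLeod [12] and by the sliding method of Berestycki, Nirenberg [6].

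## 2. Main tools: maximum principles and uniform estimates

From now on, $K$, $\kappa$ and $\lambda$ denote positive constants which depend neither on $g\in\mathcal G$ nor on $e$. They may change from line to line. We use freely the parabolic estimates up to the wall, the comparison principle for bounded classical sub- and supersolutions, and the strong maximum principle together with Hopf's lemma [16].

### 2.1. Linear facts

For a smooth profile,
$$\mathcal P\phi^c=(c\phi_s-\mathcal L\phi)^c .$$
Replacing $c$ by $c'$ therefore adds the term $(c'-c)\phi_s$. We omit the superscript on the right-hand side of such identities.

By (1.2) and the Fredholm alternative, there is a smooth function $Y(z)$ which satisfies $\mathcal PY=0$ and the Neumann condition, and such that $Y-x\cdot e$ is periodic. We take it linear in $e$. The profile $S=s-(Y-x\cdot e)$ satisfies $S^c=ct-Y$. Hence
$$\mathcal PS^c=c,\qquad \mathcal Pe^{\lambda S^c}\ge\frac{\lambda c}2\,e^{\lambda S^c}\quad\text{if }\ 2\lambda\max (A\nabla Y\cdot\nabla Y)\le c.\tag{2.1}$$

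**Lemma 2.1.** *Let $O\subset\mathbb R\times\overline\Omega$ be a periodic open set on which $s$ is bounded above. Let $Z$ be a profile, smooth in $O$, such that $Z^c$ satisfies $\mathcal PZ^c\ge0$ and the Neumann condition at the corresponding points. If $Z\ge0$ on $\partial O$, and $\liminf Z\ge0$ as $s\to-\infty$ in $O$, then $Z\ge0$ in $O$.*

*Proof.* Otherwise, for small $\delta>0$, the function $Z^c+\delta e^{\lambda S^c}$ has a negative minimum at a point corresponding to $O$. Its gradient vanishes there, also on the wall because of the Neumann condition. Its spatial Hessian is then nonnegative. This contradicts (2.1). $\square$

We also need the weak Harnack inequality in the following form, which expresses the positivity of the heat kernel. For each $R\ge1$, there are $R'\ge R$ and $K_R$ with this property. If $Z\ge0$ satisfies $\mathcal PZ\ge-\mu$, with $\mu\ge0$, and the Neumann condition in $[0,R]\times(\overline\Omega\cap B_{R'})$, then
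$$\int_{\Omega\cap B_R}Z(0,\cdot)\le K_R\big(Z(t,z)+\mu\big)\qquad\text{for }1\le t\le R,\ z\in\overline\Omega\cap B_R.\tag{2.2}$$

### 2.2. A gradient estimate

In the rest of this section, $g\in\mathcal G$, $(c,\phi)$ is its front, $u=\phi^c$ and $v=1-u$. Thus $0<v<1$ and $\mathcal Pv=-hg(v)$. By parabolic estimates, $\nabla v\to0$ as $s\to\pm\infty$.

**Proposition 2.2.** *One has $Q[v]\le G(v)+Kv^\alpha$ in $\mathbb R\times\overline\Omega$.*

*Proof.* In this proof, gradients, norms and $\Delta$ refer to the metric $hA^{-1}$. Put $\rho=1/h$, $p=|\nabla v|$ and $Q=Q[v]=p^2/2$. There is a smooth periodic vector field $X$ such that
$$\widetilde{\mathcal P}:=\rho\mathcal P=\rho\,\partial_t-\Delta-\langle X,\nabla\,\cdot\,\rangle,\qquad\widetilde{\mathcal P}v=-g(v).$$
The Neumann condition reads $\partial_nv=0$, where $n$ is the Riemannian outward normal. On the wall, it gives $\partial_nQ=-\mathrm{II}(\nabla v,\nabla v)\le k_0Q$, where $\mathrm{II}$ is the second fundamental form. Here $k_0\ge0$, and $k_0=0$ if $\alpha=1$.

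Let $b\ge0$ be a smooth periodic function which equals the distance to $\partial\Omega$ near $\partial\Omega$. For $0<r\le1$, put $b_r=re^{-b/r}$, or $b_r=0$ if $\partial\Omega=\emptyset$. Then
$$0\le b_r\le r,\qquad \partial_nb_r=1,\qquad|\nabla b_r|\le K,\qquad|\widetilde{\mathcal P}b_r|\le K/r .$$

*Step 1.* Let $Q_*=\max(1,\sup Q)$, which is finite for fixed $g$. Let $M>k_0Q_*$, $\delta>0$ and $\zeta=\delta+Mb_r$. Let $\theta\in C^2([0,1])$ be nonnegative. Suppose that
$$Z=Q-G(v)-\theta(v)-\zeta$$
is positive somewhere. By periodicity and the decay of $Q$, it has a positive maximum. The maximum point is not on the wall, where $\partial_nZ<0$. At this point $p^2>2\delta$. We claim that, at this point,
$$0\le-g(v)\Big(\theta'(v)-\frac{K_1M}{\sqrt\delta}\Big)+\big(K_1+\theta''(v)\big)p^2+\frac{K_1M}r,\tag{2.3}$$
where $K_1$ depends only on $\Omega$, $A$, $q$ and $h$.

Indeed, Bochner's formula and the chain rule give
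$$\widetilde{\mathcal P}Q=-|\nabla^2v|^2-\mathrm{Ric}(\nabla v,\nabla v)+\langle\nabla_{\nabla v}X,\nabla v\rangle-v_t\langle\nabla\rho,\nabla v\rangle-g'p^2,$$
$$\widetilde{\mathcal P}G(v)=-g^2-g'p^2,\qquad\widetilde{\mathcal P}\theta(v)=-\theta'g-\theta''p^2 .$$
Let $\xi=\nabla v/p$. The equation $\nabla Z=0$ yields
$$\nabla^2v(\xi,\xi)=g+\mu,\qquad\text{where }\ \mu=\theta'+\langle\nabla\zeta,\xi\rangle/p .$$
Put $T=\Delta v-\nabla^2v(\xi,\xi)$. Then $|\nabla^2v|^2\ge(g+\mu)^2+T^2/N$ and $\rho v_t=\mu+T+\langle X,\nabla v\rangle$. Consequently,
$$\widetilde{\mathcal P}\big(Q-G(v)\big)\le-2g\mu-\mu^2-\frac{T^2}N+Kp\,(p+|\mu|+|T|)\le-2g\mu+Kp^2 .$$
Since $\widetilde{\mathcal P}Z\ge0$ at the maximum, (2.3) follows.

*Step 2.* The choice
$$\theta(v)=\frac{K_1M}{\sqrt\delta}\,v+K_1\Big(1+\frac M{r\delta}\Big)(2v-v^2)$$
makes the right-hand side of (2.3) negative. Therefore, everywhere,
$$Q-G(v)\le\delta+Mr+K\Big(1+\frac M{\sqrt\delta}+\frac M{r\delta}\Big)v .$$
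If $\alpha=1$, we let $M\to0$ and then $\delta\to0$, which ends the proof. Otherwise, we take $M=(k_0+1)Q_*$, $r=1/(4k_0+4)$ and $\delta=Q_*/4$. This gives $Q_*\le1+Q_*/2+K(1+\sqrt{Q_*})$. Hence $Q_*\le K$.

*Step 3.* Keep $M=(k_0+1)Q_*\le K$, and take
$$\delta=(K_1M+1)r,\qquad\theta(v)=2Q_*(1-e^{-v/r}).$$
At a positive maximum of $Z$, one has $\theta(v)<Q_*$, so that $\theta'\ge1/r$ and $\theta''\le-1/r^2$. If $r\le r_0$, with $r_0$ small and independent of $g$, the first term of (2.3) is nonpositive and the second is less than $-\delta/r^2$. This contradicts (2.3). Thus $Q-G(v)\le K(r+v/r)$ for all $r\le r_0$, and we choose $r=r_0\sqrt v$. $\square$

### 2.3. The shape of the fronts

**Lemma 2.3.**

(a) *One has $1/K\le c\le K$ and $|\phi(s,z)-\phi(s',z')|\le K(|s-s'|+|z-z'|)^{1/2}$.*

(b) *If $0<\ell'\le\ell$ and $g$ is nonincreasing on $[\ell',1]$, then $\phi_s\ge\kappa\,\phi\,(1-\ell'-\phi)$. This always applies with $\ell'=\ell$.*

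(c) *One has $\phi\le Ke^{\lambda s}$ and $1-\ell-\phi\le Ke^{-\lambda s}$. For each $R$, the function $\phi(-R,\cdot)$ has a positive lower bound which is independent of $g$ and $e$.*

*Proof.* *Step 1: proof of* (a). Put $\psi=1-\phi$. Integrating the equation over $(-\infty,s)\times\mathcal C$ and using (1.2), we obtain
$$\int_{\mathcal C}\big(c\phi+e\cdot AD\phi+(q\cdot e)\phi\big)(s,z)\,dz=\int_{-\infty}^s\!\int_{\mathcal C}hg(\psi).\tag{2.4}$$
In particular, $c|\mathcal C|=\iint_{\mathbb R\times\mathcal C}hg(\psi)$.

Let $j=e+\nabla\chi$, where $\chi$ is periodic and harmonic, with $j\cdot\nu=0$. The function $x\cdot e+\chi$ is not constant, so $\int_{\mathcal C}j\cdot e=\int_{\mathcal C}|j|^2$ is a positive definite quadratic form in $e$. Integrating $D\cdot(G(\psi)j)$ and using Proposition 2.2, we get
$$m\int_{\mathcal C}j\cdot e=\iint_{\mathbb R\times\mathcal C}g(\psi)\,j\cdot D\psi\le Kc .$$
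Hence $c\ge1/K$.

Next, let $r$ be small, and let $\zeta$ be a cut-off function between $B_r(z)$ and $B_{2r}(z)$, with $|\nabla\zeta|\le2/r$. Multiplying the equation by $\zeta^2v_t$ gives
$$\frac12\int_\Omega\zeta^2v_t^2+\frac d{dt}\int_\Omega\zeta^2h\big(Q[v]+G(v)\big)\le Kr^{N-2}.$$
Thus $\int_t^{t+r^2}\!\int_\Omega\zeta^2v_t^2\le Kr^N$. By the Cauchy–Schwarz inequality, the mean of $v$ over $\Omega\cap B_r(z)$ changes by at most $Kr$ in time $r^2$. Since $|\nabla v|\le K$, it follows that $|v(t+r^2,z)-v(t,z)|\le Kr$. Together with $c\ge1/K$, this gives the Hölder bound.

Finally, choose $s$ with $\max\phi(s,\cdot)=1/2$. The right-hand side of (2.4) vanishes, while $\int_{\mathcal C}\phi(s,\cdot)\ge1/K$ by the Hölder bound. Hence $c\le K$.

*Step 2: one has $u_t\ge\kappa$ wherever $1/4\le u\le1/2$.* Suppose not. Take a sequence of fronts and directions for which this fails with $\kappa=1/n$, and shift the profiles so that it fails at $s=0$. By (a), a subsequence converges locally uniformly to a limit $(c,\phi)$ with $c>0$. The convergence is smooth in $\{u<3/4\}$, where $\mathcal Pu=0$.

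At some point $(t_*,z_*)$, one has $u=u_*\in[1/4,1/2]$ and $u_t=0$. By monotonicity, $u<3/4$ in a backward cylinder around $(-\infty,t_*]\times\{z_*\}$. The strong maximum principle for $u_t\ge0$ shows that $u(t,z_*)=u_*$ for $t\le t_*$.

The limit $u$ is a weak supersolution of $\mathcal Pu=0$ with the Neumann condition. So is the periodic Lipschitz function $U(z)=\lim_{t\to-\infty}u(t,z)$. Testing on the cell with $1-U$ and using (1.2) gives $\nabla U=0$. Hence $u\ge U\equiv u_*$. The strong maximum principle now yields $u(t_*,\cdot)\equiv u_*$, and then $\phi\equiv u_*$ by periodicity and monotonicity.

For large $n$, the right-hand side of (2.4) at $s=0$ is therefore zero. In the limit, (2.4) and (1.2) give $cu_*|\mathcal C|=0$, which is false.

*Step 3: proof of* (b). We apply Lemma 2.1 to $u_t-\kappa u$ in $\{u<1/4\}$, and to $u_t-\kappa(v-\ell')$ in $\{\ell'<v<1/2\}$. In the latter set,
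$$\mathcal P\big(u_t-\kappa(v-\ell')\big)=-hg'(v)u_t+\kappa hg(v)\ge0 .$$
Both functions are thus nonnegative in these sets. With Step 2 and (a), this proves (b).

*Step 4: proof of* (c). We first show that, for each $R$, there is $\delta_R>0$ such that
$$\max\phi(s,\cdot)\ge1/4\quad\Longrightarrow\quad\min\phi(s-R,\cdot)\ge\delta_R.\tag{2.5}$$
Let $\phi(s,z_1)\ge1/4$ with $z_1\in\overline{\mathcal C}$, and let $t_1=(s+x_1\cdot e)/c$. Then $u(t_1,\cdot)\ge1/8$ in a neighbourhood of $z_1$ of fixed size. Choose a lattice vector $k$, of length bounded in terms of $R$, such that $c(t_1+1)-x\cdot e\le s-R$ on $\overline{\mathcal C}+k$. By (2.2), $u(t_1+1,\cdot)\ge\delta_R$ on that cell. This gives (2.5), and hence the last assertion of (c).

By (b), the $s$-derivative of $\log\big(\phi/(1-\ell-\phi)\big)$ is at least $3\kappa/4$ as long as $\phi<1-\ell$. This gives the decay at $+\infty$. It also gives $\phi(s,z_0)\le Ke^{\lambda s}$. By (2.5), we then have $\max\phi(-K,\cdot)<1/4$ for some $K$. The decay at $-\infty$ follows for every $z$. $\square$

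We decrease $\lambda$, if necessary, so that (2.1) holds for all the speeds $c(g)$, $g\in\mathcal G$.

## 3. Case of ignition nonlinearities: comparison of two thin flames

**Remark 3.1 (Proof of (1.7)).** Let $a$ minimize $G(r)-\ell^{-1/3}r$ on $[0,\ell]$. Since $g(0)=0$ and $m>\ell^{2/3}$, one has $0<a<\ell$. Moreover, $G(a)\le\ell^{2/3}$ and $G(r)-G(a)\ge\ell^{-1/3}(r-a)$ on $[a,\ell]$. This gives the first bound. For the second, take $a=\varepsilon^2$. Then $G(a)=O(\varepsilon^2)$, and $G(r)-G(a)$ is bounded below on $[a,\varepsilon]$ by a positive multiple of $(r^2-a^2)/\varepsilon^2$.

### 3.1. Comparison of the speeds

**Lemma 3.2.** *Let $g\in\mathcal G$ have thickness $\tau<1$. There is $a=a(g)\in(0,\tau)$ with the following property. For each $\eta\in[0,1]$, there is $\Phi\in C^2(\mathbb R)$, equal to $a$ on $(-\infty,0]$ and increasing on $[0,\infty)$, such that*
$$y_+-3\tau-\eta\le\Phi(y)\le y_++\tau\qquad\text{for }y\le1.\tag{3.1}$$
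*Moreover, let $w$ be continuous, and smooth near $\{w\ge0\}$. If $\mathcal Pw\ge0$ in $\{w>0\}$ and $Q[w]\le1+\eta$ in $\{0<w\le2\tau\}$, then*
$$\mathcal P\Phi(w)+hg(\Phi(w))\ge0 .$$

*Proof.* Choose $a\in(0,\ell)$ with
$$1-m+G(a)+\int_a^\ell(G-G(a))^{-1/2}<\tau .$$
Put $\tilde g(r)=g(r)\min\{1,\sqrt{n(r-a)_+}\}$ and $\tilde G(r)=\int_a^r\tilde g$. For $n=1$, the function $\tilde G^{-1/2}$ behaves like $(r-a)^{-3/4}$ near $a$. By dominated convergence, we can fix $n$ so that $\tilde G(\ell)\ge1-\tau$ and $\int_a^\ell\tilde G^{-1/2}\le\tau$. For $y>0$, define $\Phi(y)$ by
$$y=\sqrt{1+\eta}\int_a^{\Phi(y)}\tilde G^{-1/2}.$$
Then
$$\Phi'=\sqrt{\frac{\tilde G(\Phi)}{1+\eta}}\le1,\qquad \Phi''=\frac{\tilde g(\Phi)}{2(1+\eta)}.$$
Both derivatives tend to $0$ as $y\to0$, so $\Phi$ is $C^2$. For $y\ge2\tau$, one has $\Phi\ge\ell$, and $\Phi$ is affine with slope at least $1-\tau-\eta$. This proves (3.1). Finally, $\mathcal P\Phi(w)=0$ where $w\le0$, and elsewhere
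$$\mathcal P\Phi(w)=\Phi'(w)\,\mathcal Pw-2h\,\Phi''(w)\,Q[w]\ge-h\tilde g(\Phi(w)).\qquad\square$$

**Proposition 3.3.** *There is $\eta_0>0$ with the following property. Let $g\in\mathcal G$ have thickness $\tau$, and let $\eta\ge0$ with $\tau+\eta\le\eta_0$. Let $w\le1$ be a profile with $\liminf_{s\to-\infty}w\ge1-\eta$ and $\limsup_{s\to+\infty}w\le0$. If $w^c$ satisfies the assumptions of Lemma 3.2, and the Neumann condition where it is positive, then*
$$c\le c(g)+K(\tau+\eta).$$

*Proof.* Put $\mu=4(\tau+\eta)$ and $\psi=1-\phi_g$. The function $W=\Phi(w^c)\ge a$ is a supersolution of $\mathcal Pv+hg(v)=0$. By (3.1), $W(0,z)>1-\mu$ when $x\cdot e$ is large.

Fix a smooth nondecreasing function $\vartheta$, equal to $0$ on $[0,1/2]$ and to $1$ on $[3/4,1]$. Let $\Gamma(r)=r-\mu\vartheta(r)$. If $\eta_0$ is small, then $\Gamma'\ge1/2$. Put
$$c'=c(g)+K_2\mu,\qquad V(t,z)=\Gamma\big(\psi(c't-x\cdot e+s_0,z)\big).$$
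Since $\Gamma$ is the identity on $[0,1/2]$ and $g=0$ on $[1/4,1]$,
$$\mathcal PV+hg(V)=K_2\mu\,\Gamma'(\psi)\,\psi_s+\mu\,\vartheta''(\psi)\,AD\psi\cdot D\psi .$$
By Proposition 2.2 and Lemma 2.3(b), this is nonpositive for a large constant $K_2$ independent of $g$ and $e$.

Both $V$ and $W$ satisfy the Neumann condition, and $V\le1-\mu$. Hence $V(0,\cdot)\le W(0,\cdot)$ when $s_0$ is large, and then $V\le W$ for all $t\ge0$. Suppose that $c>c'$. Along points with $x\cdot e=(c+c')t/2\to+\infty$, one has $V\to1-\mu$ and $W\to a<1-\mu$. This is impossible, so $c\le c'$. $\square$

Now let $g_1,g_2\in\mathcal G$. We write $c_i,\phi_i,\ell_i,\tau_i$ for the associated quantities, and $\psi_i=1-\phi_i$. By Proposition 2.2, we may apply Proposition 3.3 with $g=g_2$, $w=\psi_1-\ell_1$, $c=c_1$ and $\eta=K(\ell_1+\tau_2)^\alpha$. We obtain
$$c_1\le c_2+K(\ell_1+\tau_2)^\alpha.\tag{3.2}$$
When $\ell_1+\tau_2$ is not small, (3.2) follows from Lemma 2.3(a).

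### 3.2. Comparison of the profiles

**Proposition 3.4.** *Let $0<\gamma<\alpha^2/2$. There are $K$ and $\tau_0>0$ such that, if $\tau:=\tau_1+\tau_2\le\tau_0$, then for all $(s,z)$,*
$$\psi_2(s+K\tau^\gamma,z)\le\psi_1(s,z)+K\tau^\gamma,\tag{3.3}$$
$$\psi_1(s,z)\le2\tau\quad\Longrightarrow\quad\psi_2(s+K\tau^\gamma,z)\le a(g_2).\tag{3.4}$$

*Proof.* *Step 1: a normalization in the cold region.* Choose $R$, independent of $g_2$ and $e$, with two properties. First, $\overline{\mathcal C}\subset B_R$. Second, each $z\in\overline{\mathcal C}$ has a lattice translate $z+k\in B_R$ with $1\le(x+k)\cdot e/c_2\le R$. Let $R'$ be as in (2.2), and put $R_1=R'+R\sup_{g,e}c(g)$.

Consider the increasing functions
$$I_i(s)=\int_{\mathcal C}\phi_i(s-x\cdot e,z)\,dz .$$
By Lemma 2.3(c), we can shift each profile by a uniformly bounded amount so that
$$I_1(0)=I_2(0)=\delta_*,\qquad\phi_i\le1/4\ \text{ for }s\le R_1+1,$$
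where $\delta_*>0$ is a fixed small constant. We keep this normalization until Step 5. The bounds of Lemma 2.3 remain valid, with new constants.

Put $\delta=\tau^{\gamma/\alpha}$ and $\eta=K_3\delta^\alpha$, where $K_3\ge1$ is fixed in Step 2. Then $\tau\le\delta\le\eta=K_3\tau^\gamma$. By (3.2), $\Delta_c:=|c_1-c_2|\le K\tau^\alpha$.

Let $\Phi$ be given by Lemma 3.2 for $g_2$ and $\eta$, and let $W=\Phi(\psi_1-2\tau)$. Let $\sigma$ be the least nonnegative number such that
$$\psi_2(s+\sigma,z)\le W(s,z)\qquad\text{for all }s\ge0,\ z\in\overline\Omega.\tag{3.5}$$
It exists because $W\ge a(g_2)>0$. In Steps 2 and 3, we show that $\sigma>0$ is incompatible with
$$\psi_2(\sigma,z)\le\Phi\big(\psi_1(0,z)-2\tau-\delta\big)\qquad\text{for all }z\in\overline\Omega.\tag{3.6}$$

*Step 2: the gap (3.6) spreads to the reaction zone.* Assume (3.6). By Lemma 2.3(c), $\psi_1\le2\tau$ for $s\ge R_2:=K|\log\tau|$. Let $R_0\ge\max(1,L_1,\dots,L_d)$ be a uniform bound for $|Y-x\cdot e|$. Define $T$ by $c_1T=4(R_2+2R_0)$. In the region
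$$\mathcal D=\{(t,z):\ 0\le t\le T,\ \ s:=c_1t-x\cdot e\ge0\},$$
consider the functions
$$H=\Big(\frac{(Y-R_0)_+}{c_1T}\Big)^3,\qquad w=\psi_1^{c_1}-2\tau-\delta H,\qquad V=\psi_2(c_2t-x\cdot e+\sigma+\Delta_cT,z).$$

The function $H$ is a convex $C^2$ function of $Y$, so it satisfies $\mathcal PH\le0$ and the Neumann condition. In $\mathcal D$, one has $0\le H\le1$ and $|\nabla H|\le K$, and $H=0$ when $t=0$.

Where $w>0$, one has $\psi_1>\ell_1$, and hence $\mathcal Pw\ge0$. Where $0<w\le2\tau$, one has $\psi_1\le5\delta$, and Proposition 2.2 gives
$$Q[w]\le\big(\sqrt{1+K\delta^\alpha}+K\delta\big)^2\le1+K_3\delta^\alpha .$$
This fixes $K_3$. By Lemma 3.2, whose proof only uses two derivatives of $w$, the function $\Phi(w)$ is a supersolution in $\mathcal D$ of the equation solved by $V$.

In $\mathcal D$, the first argument of $\psi_2$ in $V$ lies between $s+\sigma$ and $s+\sigma+2\Delta_cT$. Therefore $V\le\Phi(w)$ at $t=0$ by (3.5), and on $\{s=0\}$ by (3.6). The comparison principle gives $V\le\Phi(w)$ in $\mathcal D$.

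Since $c_1T/2\ge\max L_i$, every pair $(s,z)$ with $s\ge0$ corresponds, after a lattice translation of $z$, to a point of $\mathcal D$ with $t\ge T/2$. If $s\le R_2$, then at that point
$$Y-R_0\ge c_1T/2-R_2-2R_0=c_1T/4,$$
so that $H\ge1/64$. If $s\ge R_2$, then $\Phi(w)=a(g_2)$. In both cases,
$$\psi_2(s+\sigma+2\Delta_cT,z)\le\Phi\big(\psi_1(s,z)-2\tau-\delta/64\big)\qquad\text{for }s\ge0.\tag{3.7}$$

*Step 3: sliding.* By the Hölder bound, there is $\omega=\delta^2/K$ such that $\psi_1(s,z)-\delta/64\le\psi_1(s+\omega,z)$ everywhere. Since $2\gamma/\alpha<\alpha$, we can take $\tau_0$ so small that
$$2\Delta_cT\le K\tau^\alpha|\log\tau|\le\omega/2 .$$
Then (3.7) gives $\psi_2(s+\sigma-\omega/2,z)\le W(s,z)$ for $s\ge\omega$. For $0\le s\le\omega$, (3.6) gives
$$W(s,z)\ge\Phi\big(\psi_1(0,z)-2\tau-\delta/64\big)>\psi_2(\sigma,z).$$
By compactness, (3.5) remains true when $\sigma$ is slightly decreased. This is impossible if $\sigma>0$.

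Put $Z(s,z)=\psi_1(s,z)-\psi_2(s+\sigma,z)$. In view of (3.1), we have proved that
$$\sigma=0,\qquad\text{or}\qquad Z(0,z_1)\le7\eta\ \text{ for some }z_1\in\overline{\mathcal C}.\tag{3.8}$$

*Step 4: estimate of $\sigma$.* By (3.5) and (3.1), $Z\ge-\tau$ for $s\ge0$. For $s\le R_1+1$, the first front solves the linear equation. Parabolic estimates and Lemma 2.3(c) then give $\partial_s\phi_1\le Ke^{\lambda s}$ for $s\le R_1$. Consequently,
$$\mathcal PZ^{c_2}\ge-\Delta_c\,\partial_s\phi_1\ge-K\eta\,e^{\lambda s}\qquad\text{for }s\le R_1 .$$
We apply Lemma 2.1 to $Z+\tau+K\eta e^{\lambda S}$ in $\{s<0\}$, with $K$ large. It follows that $Z\ge-K\eta$ everywhere.

Suppose that $\sigma>0$. By (3.8) and the choice of $R$, one has $Z^{c_2}\le7\eta$ at some point of $[1,R]\times(\overline\Omega\cap B_R)$. Inequality (2.2), applied to $Z^{c_2}+K\eta$, yields
$$I_2(\sigma)-I_2(0)=I_2(\sigma)-I_1(0)=\int_{\mathcal C}Z^{c_2}(0,\cdot)\le K\eta .$$
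By Lemma 2.3(b), $I_2'\ge\kappa\delta_*/2$ on $[0,1]$. Hence $\sigma\le K\eta$ if $\tau_0$ is small.

This proves (3.3) in the present normalization. It also proves (3.4), because $\psi_1(s,z)\le2\tau$ implies $s\ge0$ and $W(s,z)=a(g_2)$. The same statements hold with the indices exchanged.

*Step 5: return to the normalization $\phi_i(0,z_0)=1/2$.* We have obtained (3.3) and (3.4) with $\psi_2(\cdot+s_*,\cdot)$ in place of $\psi_2$, for some $s_*$. Evaluating (3.3) and its symmetric counterpart at $(0,z_0)$ gives
$$\phi_2(s_*+K\eta,z_0)\ge\tfrac12-K\eta,\qquad\phi_1(-s_*+K\eta,z_0)\ge\tfrac12-K\eta .$$
By Lemma 2.3(b), $|s_*|\le K\eta$. It remains to increase $K$. $\square$

### 3.3. Passage to the limit

By (3.2), (3.3) and the Hölder bound, the pairs $(c(g),\phi_g)$ satisfy the Cauchy criterion in $\mathbb R\times L^\infty$ as $\tau(g)\to0$. Let $(c_0,\phi_0)$ be their limit, and let $\psi_0=1-\phi_0$.

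We fix one of $g_1,g_2$ in (3.2) and (3.3), and let the thickness of the other tend to $0$. This gives (1.8) and (1.9) for the limit pair. When $\tau$ is not small, they hold for a large enough $K$. The Hölder bound then gives the uniform estimate.

In the same way, (3.4) shows that, for small $\tau=\tau(g)$,
$$\psi_0(s,z)=0\quad\Longrightarrow\quad1-\phi_g(s+K\tau^\gamma,z)\le a(g).\tag{3.9}$$
Theorem 1.7 will be proved once $(c_0,\phi_0)$ is identified as the unique sharp front.

## 4. Case of the free boundary problem: proof of Theorem 1.5

### 4.1. Existence

By Lemma 2.3, $c_0>0$, and $\phi_0$ is nondecreasing and tends to $0$ at $-\infty$. Fix $g_1$ with small thickness, so that $\psi_1\le2\tau_1$ for large $s$. Letting $\tau_2\to0$ in (3.4), we find that $\psi_0=0$ for large $s$.

Put $v_0=\psi_0^{c_0}$. Near a point where $v_0>0$, the approximating fronts eventually solve the linear equation, so they converge smoothly. This gives (i). Proposition 2.2 gives $Q[v_0]\le1+Kv_0^\alpha$ in $\{v_0>0\}$, and hence (ii).

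Suppose that $P=(t_P,z_P)$ and $w$ violate (iii). For small $r$, let
$$U=(t_P-r,t_P+r)\times\big(\overline\Omega\cap B_r(z_P)\big),\qquad\tilde w=w+|(t,z)-P|^4-r^4/2 .$$
Then $\mathcal P\tilde w>0$ and $Q[\tilde w]<1$ in $U$, and $\nu\cdot A\nabla\tilde w>0$ at the wall points of $U$. Moreover, $\tilde w\ge v_0+r^4/2$ on $\partial U\cap\{v_0>0\}$.

Let $g\in\mathcal G$ have small thickness $\tau$, and let $\Phi$ be given by Lemma 3.2 with $\eta=0$. Then $\Phi(\tilde w)$ is a supersolution in $U$. We compare it with the solution
$$V=1-\phi_g\big(c(g)t-x\cdot e+K\tau^\gamma+|c(g)-c_0|(|t_P|+r),\,z\big),$$
which tends to $v_0$ uniformly in $\overline U$ as $\tau\to0$.

At the points of $\partial U$ where $v_0=0$, (3.9) gives $V\le a(g)\le\Phi(\tilde w)$. At the other points of $\partial U$, (3.1) gives $V\le\Phi(\tilde w)$ for small $\tau$. Hence $V\le\Phi(\tilde w)$ in $U$. In the limit, $v_0\le\tilde w_+$ in $U$. Since $\tilde w(P)<0$, the function $v_0$ vanishes near $P$. This contradicts $P\in\partial\{v_0>0\}$, so (iii) holds.

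### 4.2. Uniqueness

Every sharp front satisfies $\phi>0$, by the strong maximum principle. It also satisfies $\phi_s>0$ in $\{\phi<1\}$. Otherwise, the same principle would make $\phi(\cdot,z)$ constant near $-\infty$ for some $z$, contrary to $\phi>0$ and $\phi(-\infty,z)=0$.

Let $(c_1,\phi_1)$ and $(c_2,\phi_2)$ be sharp fronts with $c_1\ge c_2$, and put $\psi_i=1-\phi_i$. After a shift, $\psi_1(0,\cdot)>0$. Let $\sigma$ be the least number such that $\psi_2(\sigma,\cdot)\le\psi_1(0,\cdot)$. Equality holds at some point $z_1$.

*Step 1: one has $\psi_2(s+\sigma,z)\le\psi_1(s,z)$ for $s\ge0$.* Fix $\sigma'>\sigma$. Then $\psi_2(\sigma',\cdot)<\psi_1(0,\cdot)$.

Let $F=S+\iota b_1$, with $S$ and $b_1$ as in Section 2. For small $\iota>0$, one has $\mathcal PF^{c_2}>0$, and $\nu\cdot A\nabla F^{c_2}>0$ on the wall. Put
$$w=\varrho(\psi_1-\delta)+\delta'F .$$
We choose first $\varrho<1$ close to $1$, then $\delta>0$ small, and then $\delta'>0$ small. Only the bounded range of $s\ge0$ which meets the support of $\psi_2(\cdot+\sigma',\cdot)$ matters. In that range, these choices ensure that:

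- $w(0,\cdot)>\psi_2(\sigma',\cdot)$;
- $w\ge0$ implies $\psi_1>0$;
- $w=0$ implies $\psi_1\le2\delta$, and hence $Q[w^{c_2}]<1$ by (ii).

At points where $w\ge0$, we also have
$$\mathcal Pw^{c_2}=\varrho(c_2-c_1)\partial_s\psi_1+\delta'\mathcal PF^{c_2}>0,\qquad\nu\cdot A\nabla w^{c_2}>0\ \text{ on the wall}.\tag{4.1}$$

For $\xi\ge\sigma'$, let
$$\mathcal K_\xi=\big\{(s,z):\ s\ge0,\ (s+\xi,z)\in\overline{\{\psi_2>0\}}\big\}.$$
This set is compact modulo the lattice, and it is empty for large $\xi$. Suppose that the inequality $w>\psi_2(\cdot+\xi,\cdot)$ fails somewhere in $\mathcal K_\xi$, for some $\xi\ge\sigma'$. By compactness, there is a largest such $\xi$. The failure occurs at a point $P$ with $s>0$.

Letting larger shifts decrease to $\xi$, we see that $w\ge\psi_2(\cdot+\xi,\cdot)$ wherever $s\ge0$ and the latter function is positive. Thus equality holds at $P$. If the common value is positive, the difference has a local minimum at $P$, which contradicts (4.1) and (i). If it is zero, then $w^{c_2}$ violates (iii) for the shifted second front.

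Hence $w>\psi_2(\cdot+\sigma',\cdot)$ on $\mathcal K_{\sigma'}$. We conclude by letting successively $\delta'\to0$, $\delta\to0$, $\varrho\to1$ and $\sigma'\to\sigma$.

*Step 2.* Put $Z=\psi_1-\psi_2(\cdot+\sigma,\cdot)$. Where both terms are positive,
$$\mathcal PZ^{c_2}=(c_2-c_1)\,\partial_s\psi_1\ge0.\tag{4.2}$$
Step 1 and Lemma 2.1, applied in $\{s<0,\ \psi_2(s+\sigma,z)>0\}$, show that $Z\ge0$ everywhere.

Since $Z(0,z_1)=0$, the strong maximum principle gives $Z(s,z_1)=0$ for all $s\le0$. For very negative times, (4.2) holds in a bounded connected part of $\overline\Omega$ which contains $z_1$ and $\overline{\mathcal C}$. A second application of the principle gives $Z=0$ for all very negative $s$. By (4.2), $c_1=c_2$.

We can now exchange the two fronts. There is $\tilde\sigma$ such that $\psi_1(\cdot+\tilde\sigma,\cdot)\le\psi_2$, with equality for very negative $s$. Strict monotonicity in that region forces $\tilde\sigma=-\sigma$. Therefore $\psi_1=\psi_2(\cdot+\sigma,\cdot)$.

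### 4.3. Proof of formula (1.6)

The profile $\phi_0$ belongs to $E$, and $\mathcal L\phi_0=c_0\,\partial_s\phi_0$ in $\{\phi_0<1\}$.

Conversely, let $\phi\in E$, and let $0<c\le\inf_{\{\phi<1\}}\mathcal L\phi/\phi_s$. Fix a small $\eta>0$. If $\delta>0$ and $\tau(g)$ are small enough, then $w=1-\phi-\delta$ satisfies the assumptions of Proposition 3.3. Thus $c\le c(g)+K(\tau(g)+\eta)$. Letting $\tau(g)\to0$ and then $\eta\to0$ gives $c\le c_0$.

The proofs of Theorems 1.5 and 1.7 are complete. $\square$

## 5. Case of the Arrhenius nonlinearity: proof of Theorem 1.8

*Step 1: a cut-off.* Put $r_\varepsilon=8\varepsilon|\log\varepsilon|$. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,1]$, positive on $[0,2)$ and zero on $[2,\infty)$. Define
$$g(r)=g^*_\varepsilon(r)\,\chi(r/r_\varepsilon).$$
The logarithmic derivative of $g^*_\varepsilon$ is $1/r-1/(\varepsilon(1-r)^2)$. Hence $g$ increases near $0$ and is nonincreasing on $[\varepsilon,1]$. Its mass satisfies
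$$1\ge m\ge\int_0^{8|\log\varepsilon|}ye^{-y}(1-2\varepsilon y^2)\,dy\ge1-K\varepsilon .$$
So $g\in\mathcal G$ for small $\varepsilon$, with $\ell=2r_\varepsilon$.

Take $a=\varepsilon^2$. Then $G(a)\le\varepsilon^2$. The difference $G(r)-G(a)$ is at least $(r^2-a^2)/(K\varepsilon^2)$ on $[a,\varepsilon]$, and at least $1/K$ beyond $\varepsilon$. Hence $\tau(g)\le K\varepsilon|\log\varepsilon|$, and Theorem 1.7 gives
$$|c(g)-c_0|\le K(\varepsilon|\log\varepsilon|)^\alpha.\tag{5.1}$$

*Step 2: the tail.* For $r_\varepsilon\le r<1$, the number $\exp\big(-\frac r{2\varepsilon(1-r)}\big)$ is at most $\varepsilon^4$. It is also at most $2\varepsilon(1-r)/r\le1-r$. Therefore, on $[0,1]$,
$$0\le g^*_\varepsilon(r)-g(r)\le2\varepsilon^2(r-\varepsilon)_+(1-r).$$
We use $\phi_g$ as a test function in formula (1.3) for $g^*_\varepsilon$. By Lemma 2.3(b) with $\ell'=\varepsilon$,
$$c(g^*_\varepsilon)\le c(g)+\sup\frac{h\,(g^*_\varepsilon-g)(1-\phi_g)}{\partial_s\phi_g}\le c(g)+K\varepsilon^2 .$$
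Conversely, we use an increasing front of minimal speed for $g^*_\varepsilon$ as a test function in (1.3) for $g$. This gives $c(g)\le c(g^*_\varepsilon)$. Together with (5.1), these two inequalities prove the theorem. $\square$
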